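\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cL{{\mathscr L}}
\def\cM{{\mathscr M}}
\def\cF{{\mathscr F}}
\def\cH{{\mathcal H}}
\def\hol{\operatorname{hol}}

\begin{document}

\title[Rigidity without horocycle invariance]{Measure rigidity on eigenform loci without horocycle invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the probability measures on the eigenform loci in $\cH(1,1)$ that are invariant under the geodesic flow and under any other one-parameter subgroup of $SL(2,\RR)\ltimes\RR^2$. The new case is that of the real Rel flow. If the discriminant is not a square, the flat measure is the only probability measure invariant under real Rel and one nontrivial diagonal matrix. The proof applies to every rank one locus whose field of definition has degree at most two.
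\end{abstract}

\maketitle

\section{Introduction}

We first describe the loci on which our measures live and the local action that they carry. We then state the results and compare them with earlier work. Background on translation surfaces and Rel can be found in \cite{BSW}, and background on leafwise measures in \cite{EL}.

\subsection{Rank one loci}

Let $G=SL(2,\RR)$ and
$$a_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
v_c=\begin{pmatrix}1&0\\c&1\end{pmatrix}.$$
Put $A=\{a_t\}$, $U=\{u_s\}$ and $B=AU$. All surfaces have area one and labeled singularities.

\begin{defn}
A \emph{rank one locus} is an affine invariant submanifold $\cM$ of a stratum in which the $G$-orbits are complementary to the leaves of the Rel foliation. We require these leaves to have positive dimension $2n$.
\end{defn}

Moving along a leaf changes the relative positions of the singularities and fixes the absolute periods. The possible displacements form a vector space $\RR^n\otimes\RR^2=X\oplus Y$, where $X$ consists of the horizontal displacements (\emph{real Rel}) and $Y$ of the vertical ones. For $w\in X\oplus Y$ we write $wM$ for the translate of $M$ by $w$, when it is defined. Then
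\begin{equation}\label{e:equiv}
g(wM)=(gw)(gM)\qquad\text{for all } g\in G,
\end{equation}
and $G\ltimes(X\oplus Y)$ acts locally simply transitively on $\cM$. Let $m$ be the flat probability measure on $\cM$.

\begin{defn}
A measure on $\cM$ is \emph{Rel invariant} if it is locally invariant under all of $X\oplus Y$.
\end{defn}

Fix a leaf $\cF$ and let $\Gamma=\{g\in G\mid g\cF=\cF\}$. There are two possibilities (Lemma~\ref{l:fibers}). Either $\Gamma$ is a lattice, the leaves are closed, and $\cM$ fibers over $G/\Gamma$; or $\Gamma$ is dense in $G$ and the leaves are dense in $\cM$.

Let $K$ be the field of definition of $\cM$, and let $\Lambda(M)\subset\RR^2$ be the group of absolute periods of $M$. The group $\Lambda(M)$ is constant along leaves, and its $\QQ$-span is a two-dimensional vector space over $K$ \cite{Wr}. In particular the leaves are closed if $K=\QQ$.

\medskip
{\bf Example.} The eigenform locus $\cL_D\subset\cH(1,1)$ of discriminant $D$, found by Calta \cite{Ca} and McMullen \cite{Mc1}, is a rank one locus with $n=1$ and $K=\QQ(\sqrt D)$. These are the loci called $\cL_m$ in \cite{CW}. The leaves of $\cL_D$ are dense exactly when $D$ is not a square, and the same holds for the Prym eigenform loci with Rel in genus three \cite{Yg}.

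\subsection{Statement of the main result.}

Calta and Wortman \cite{CW} classified the ergodic $U$-invariant probability measures on $\cL_D$ under any one of three additional hypotheses, the first of which is invariance under $A$. Bainbridge, Smillie and Weiss \cite{BSW} removed these hypotheses. Chaika, Weiss and Ygouf \cite{CWY} treated measures without horizontal saddle connections on all rank one loci with $n=1$. Measures invariant under $AU$ are classified on all strata by Eskin and Mirzakhani \cite{EM}. Measures invariant under $UX$ are treated in \cite{CW} and \cite{SSWY}, and Solan \cite{So} has announced results on $U$-invariant measures in higher rank.

All of these results assume invariance under $U$. We keep the first hypothesis of Calta and Wortman and drop that assumption: the horocycle flow may be replaced by any other flow of the local action. Since such a flow may be incomplete, invariance means that the derivative along the flow of every compactly supported smooth function has integral zero.

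\begin{theorem}\label{T:main}
Let $\mu$ be an ergodic $A$-invariant probability measure on $\cL_D$. Assume that $\mu$ is invariant under some nontrivial one-parameter subgroup of $G\ltimes\RR^2$ other than $A$. Then either
\begin{quote}
(i) $\mu=m$,\\
(ii) $\mu$ is Haar measure on a closed $G$-orbit, or\\
(iii) $D$ is a square and $\mu$ is the Rel invariant lift of an ergodic $A$-invariant measure on $G/\Gamma$.
\end{quote}
\end{theorem}

If $D$ is not a square, case (ii) occurs only for the orbit of the regular decagon \cite{Mc3}. The new content of Theorem~\ref{T:main} is the following statement about real Rel.

\begin{theorem}\label{T:rel}
Let $\cM$ be a rank one locus such that $[K:\QQ]=2$ or the leaves are closed. Let $\mu$ be a probability measure on $\cM$ that is invariant under $X$ and under $a_\tau$ for some $\tau\ne0$. Then almost every $X$-ergodic component of $\mu$ is Rel invariant. Consequently:
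\begin{quote}
(i) if the leaves are dense, then $\mu=m$, and $m$ is $X$-ergodic;\\
(ii) if the leaves are closed, then $\mu$ is the Rel invariant lift of an $a_\tau$-invariant measure on $G/\Gamma$, and all such lifts occur.
\end{quote}
\end{theorem}

By \cite[Theorem 1.5]{EFW}, the hypothesis on $\cM$ holds for all but finitely many rank one loci in each stratum without marked points. Theorem~\ref{T:rel} makes no assumption of positive entropy transverse to the leaves. Case (ii) shows that the answer depends on arithmetic: for square $D$ there are uncountably many ergodic $AX$-invariant measures on $\cL_D$, and for all other $D$ there is exactly one.

\begin{corollary}\label{C:main}
Suppose that $[K:\QQ]=2$ and the leaves of $\cM$ are dense.

\emph{(a)} Let $\mu$ be an ergodic $X$-invariant probability measure that gives no mass to surfaces with horizontal saddle connections. Then either $\mu=m$, or the measures $b_*\mu$, $b\in B$, are pairwise singular.

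\emph{(b)} Let $M\in\cM$ be any surface, and let $I\subset X$ be a bounded ball such that $xM$ is defined for all $x\in I$. Then every weak-$*$ limit as $T\to\infty$ of
$$\frac1{T\,|I|}\int_0^T\!\!\int_I\delta_{a_txM}\,dx\,dt$$
has the form $cm$ with $0\le c\le1$.
\end{corollary}

{\em Remark.} One would like to classify the measures invariant under $X$ alone, that is, to exclude the second alternative in (a). We do not achieve this. Earlier work on real Rel includes its mixing properties with respect to Masur--Veech measure \cite{ChW}, the existence of dense orbits in strata \cite{Wi}, and a study of its orbit closures and invariant measures in genus two \cite{Rel}.

\subsection{Basis of the proof.}

The usual source of extra invariance, polynomial divergence of nearby orbits, is not available for $X$. Nearby real Rel trajectories pass on different sides of a collision of singularities before they have drifted apart; compare the discussion in \cite[\S3]{CWY}. We count returns instead.

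Suppose that the $X$-ergodic components of $\mu$ are not $U$-invariant. A covering argument shows that the returns of an $X$-orbit to a small box occupy very few positions in the $U$-direction (Section~\ref{S:transverse}). Two returns in nearly the same position differ by an almost lower triangular automorphism of $\Lambda(M)$. The geodesic flow contracts a commutator of two such automorphisms faster than it can expand the Galois conjugate, by Forni's bound on the second Lyapunov exponent. So the automorphisms commute, and a long piece of $X$-orbit meets only subexponentially many local leaves (Section~\ref{S:count}). It must then nearly fill those local leaves, and this forces invariance under $Y$ (Section~\ref{S:entropy}).

Several ingredients come from earlier work. The covering argument is of the kind introduced by Ratner \cite{Ra}, and we sort points by their sets of bad times as in \cite[\S6]{So}. Bounding the number of close returns by placing them in a commutative algebra is an idea of Bourgain and Lindenstrauss \cite{BL}. The passage from maximal dimension to invariance is the entropy argument of Margulis and Tomanov \cite{MT}, which is also used in \cite{CW}. The group $\Gamma$ appears in \cite{CW}, and the dichotomy for leaves is in \cite{Yg}.

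\section{Saddle connections and the components of $\mu$}\label{S:general}

\subsection{Fibers of $\cM$}

\begin{lemma}\label{l:fibers}
The group $\Gamma$ is either a lattice or dense in $G$. In the first case, projection is a bijection from the Rel invariant probability measures on $\cM$ to the probability measures on $G/\Gamma$. In the second case, $m$ is the only Rel invariant probability measure.
\end{lemma}

\begin{proof}
The $G$-saturations of the leaves are open, and any two are equal or disjoint. So the map $G\times\cF\to\cM$, $(g,N)\mapsto gN$, is onto. It is a local diffeomorphism whose fibers are the orbits of the action $\gamma(g,N)=(g\gamma^{-1},\gamma N)$ of $\Gamma$.

The group $G$ preserves Lebesgue measure on $X\oplus Y$, so $\Gamma$ preserves the flat volume of $\cF$. Since $\cF$ is connected, a Rel invariant measure pulls back to a product $\kappa\times\operatorname{vol}_\cF$, where $\kappa$ is a right $\Gamma$-invariant Radon measure on $G$. The measure $m$ corresponds to Haar measure.

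Let $\Gamma_1$ be the closure of $\Gamma$. The map $gN\mapsto g\Gamma_1$ sends $m$ to an invariant probability measure on $G/\Gamma_1$. By the Borel density theorem, $\Gamma_1$ is a lattice or all of $G$. In the first case $\operatorname{vol}(\cF)<\infty$ because $m$ is finite, and the bijection follows. In the second case $\kappa$ is a Haar measure.
\end{proof}

Passing to a connected finite cover does not affect Rel invariance, and it changes $\Gamma$ by finite index. So in Sections~\ref{S:general}--\ref{S:entropy} we assume that $\cM$ is a manifold over which the bundle $H_1(M;\RR)$ is defined. We use three known facts.

\smallskip
(F1) Let $\cM^X$ be the set of surfaces without horizontal saddle connections. The group $B\ltimes X$ acts continuously on $\cM^X$ \cite[\S4]{BSW}. By symmetry, $Y$ acts on the set $\cM^Y$ of surfaces without vertical saddle connections.

\smallskip
(F2) The only $UX$-invariant probability measure on $\cM^X$ is $m$ \cite{SSWY}. For $\cL_D$, see \cite[\S6]{CW}. The statement passes to connected finite covers because $m$ is $U$-ergodic there.

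\smallskip
(F3) Parallel transport along a geodesic segment of length $t$ changes the Hodge norm on $H_1(M;\RR)$ by a factor of at most $e^t$. For every ergodic $A$-invariant probability measure, the top Lyapunov exponent on the kernel of $\hol:H_1(M;\RR)\to\RR^2$ is less than $1$ \cite[\S2]{Fo}.

\smallskip
By Poincar\'e recurrence, an $a_\tau$-invariant probability measure is carried by $\cM^X\cap\cM^Y$.

\subsection{Ergodic components}

Call $M\in\cM^X$ \emph{generic} if the averages of $\delta_{xM}$ over the balls $\{|x|\le R\}$ in $X$ converge as $R\to\infty$ to a probability measure, which we denote by $\mu_M$. The set of generic points is $BX$-invariant, and
$$\mu_{xM}=\mu_M,\qquad \mu_{bM}=b_*\mu_M\qquad (x\in X,\ b\in B).$$
If $\mu$ is $X$-invariant, then almost every $M$ is generic and $\mu=\int\mu_M\,d\mu(M)$ is the ergodic decomposition. Our goal is the following statement.

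\begin{proposition}\label{P:core}
Let $\cM$ be as in Theorem~\ref{T:rel}, and let $\mu$ be an $AX$-invariant probability measure. Then $\mu_M$ is $Y$-invariant for $\mu$-almost every $M$.
\end{proposition}

Since $a_{-t}xa_t\to1$ as $t\to\infty$, every $A$-invariant function in $L^2(\mu)$ is $X$-invariant. Thus the $A$-ergodic components of $\mu$ are $X$-invariant, and we may assume from now on that $\mu$ is $A$-ergodic. Let
$$S(M)=\{b\in B\mid b_*\mu_M=\mu_M\}.$$

\begin{lemma}\label{l:stab}
Either $U\subseteq S(M)$ almost everywhere, or $S(M)\subseteq A$ almost everywhere.
\end{lemma}

\begin{proof}
By Lusin's theorem and Poincar\'e recurrence, for almost every $M$ there are $t_k\to\infty$ such that the points $M_k=a_{-t_k}M$ satisfy $\mu_{M_k}\to\mu_M$. Any limit of elements of $S(M_k)=a_{-t_k}S(M)a_{t_k}$ then lies in $S(M)$.

Suppose that $a_\alpha u_s\in S(M)$ with $s\ne0$. Then $a_\alpha u_{se^{-2t_k}}\in S(M_k)$. Hence $a_\alpha\in S(M)$, and so $u_s\in S(M)$. It follows that $u_{se^{-2t_k}}\in S(M_k)$. Every element of $U$ is a limit of powers of these elements, so $U\subseteq S(M)$. Finally, the condition $U\subseteq S(M)$ is $A$-invariant, so it defines a null or conull set.
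\end{proof}

In the first case of Lemma~\ref{l:stab}, $\mu_M=m$ almost everywhere by (F2), and Proposition~\ref{P:core} holds. \emph{Until the end of Section~\ref{S:entropy} we assume that $S(M)\subseteq A$ almost everywhere.}

\subsection{A box}\label{s:box}

Fix $M_0\in\operatorname{Supp}(\mu)$ and a box
$$Q=\{\,(x+y)\,gM_0\mid g\in Q_G,\ x\in Q_X,\ y\in Q_Y\,\}$$
lying well inside a period chart. Here $Q_X$ and $Q_Y$ are small balls about the origin in $X$ and $Y$, and $Q_G$ is a much smaller neighborhood of $1\in G$. We use $(g,x,y)$ as coordinates on $Q$.

A \emph{plaque} is a subset of $Q$ on which $g$ is constant. A \emph{strand} is a subset on which $g$ and $y$ are constant. An $X$-invariant measure has Lebesgue conditional measures on strands. For $g\in Q_G$ put
$$s(g)=g_{12}/g_{11}.$$
This coordinate records the position of a plaque in the $U$-direction.

For $g,g'\in Q_G$, write $h=g'g^{-1}=v_ca_\alpha u_\sigma$. Then
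$$h_{12}=g_{11}g'_{11}\big(s(g')-s(g)\big),\qquad \sigma=h_{12}/h_{11}.$$
We choose $Q_G$ so small that $s(Q_G)$ has diameter at most $\frac12$ and the following hold for all $g,g'\in Q_G$.
\begin{quote}
(a) $\|h-1\|\le\frac12$ and $|c|,|\alpha|\le1$.\\
(b) Both $|h_{12}|$ and $|\sigma|$ lie between $\frac12|s(g')-s(g)|$ and $2|s(g')-s(g)|$.\\
(c) For every $y\in Q_Y$, the map $x\mapsto h_{11}x+h_{12}y$ has Jacobian at least $\frac9{10}$, and it sends at least $\frac9{10}$ of $Q_X$ into $Q_X$.
\end{quote}
In (c) we identify $X$ and $Y$ with $\RR^n$. If $\Gamma$ is a lattice, we also require that $g^{-1}g'\in\Gamma$ only when $g=g'$, where $\Gamma$ is defined using the leaf of $M_0$. Each leaf then meets at most one plaque.

\section{Transverse divergence}\label{S:transverse}

Let $\Omega$ be a compact set of generic points on which $M\mapsto\mu_M$ is continuous and $S(M)\subseteq A$. By Lusin's theorem, $\mu(\Omega)$ can be taken as close to $1$ as we like.

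\begin{lemma}\label{l:nopair}
There is $\eta>0$ such that no two points $M,M'\in\Omega$ on the same $X$-orbit satisfy
$$M'=y\,v_ca_\alpha u_\sigma M\quad\text{with}\quad y\in Y,\ \ |y|,|c|\le\eta,\ \ |\alpha|\le1,\ \ \tfrac1{40}\le|\sigma|\le1.$$
\end{lemma}

\begin{proof}
Otherwise, take a limit of such pairs with $\eta\to0$. We obtain $M,M'\in\Omega$ with $M'=a_\alpha u_\sigma M$ and $\sigma\ne0$. By continuity, $\mu_{M'}=\mu_M$. Thus $a_\alpha u_\sigma\in S(M)\subseteq A$, a contradiction.
\end{proof}

Call a strand \emph{good at time $j$} if at least $\frac34$ of its volume lies in $a_{-j}\Omega$, and \emph{bad at time $j$} otherwise.

\begin{lemma}\label{l:gap}
There is $j_0$ such that the following holds for all $j\ge j_0$. If two strands with coordinates $(g,y)$ and $(g',y')$ lie on the same $X$-orbit and are both good at time $j$, then
$$|s(g')-s(g)|\notin\big[\tfrac1{20}e^{-2j},\tfrac12e^{-2j}\big].$$
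\end{lemma}

\begin{proof}
Let $h=g'g^{-1}=v_ca_\alpha u_\sigma$. Match the point $M$ with coordinates $(g,x,y)$ to the point $M'$ with coordinates $(g',x',y')$, where $x'=h_{11}x+h_{12}y$. By \eqref{e:equiv},
$$M'=y''\,hM,\qquad\text{where } y''=y'-h_{21}x-h_{22}y\in Y$$
is bounded. Since $\frac14+\frac1{10}+\frac{10}9\cdot\frac14<1$, property (c) allows us to choose $x$ so that $x'\in Q_X$ and both $a_jM$ and $a_jM'$ lie in $\Omega$. These two points lie on the same $X$-orbit, and
$$a_jM'=(e^{-j}y'')\,v_{ce^{-2j}}\,a_\alpha\,u_{\sigma e^{2j}}\,(a_jM).$$
If $|s(g')-s(g)|$ lay in the stated interval, then $\frac1{40}\le|\sigma e^{2j}|\le1$ by (b). For large $j$ this contradicts Lemma~\ref{l:nopair}.
\end{proof}

Let $0<\beta<\frac12$ and $T\in\mathbb N$. Call a strand \emph{$(\beta,T)$-regular} if it is bad at no more than $\beta T$ of the times $0,1,\dots,T-1$. Put
$$\omega(\beta)=\beta\log8-\beta\log\beta-(1-\beta)\log(1-\beta).$$
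Note that $\omega(\beta)\to0$ as $\beta\to0$.

\begin{lemma}\label{l:cover}
The union of the strands that are not $(\beta,T)$-regular has measure at most $4(1-\mu(\Omega))/\beta$. The values of $s$ on the $(\beta,T)$-regular strands of any one $X$-orbit can be covered by $8^{j_0}e^{\omega(\beta)T}$ intervals of length $\frac12e^{-2T}$.
\end{lemma}

\begin{proof}
The measure $\mu$ is $A$-invariant and has Lebesgue conditional measures on strands. So the strands that are bad at a given time have total measure at most $4(1-\mu(\Omega))$. The first claim follows from Markov's inequality.

For the second claim, sort the regular strands of the orbit by their set $J\subseteq\{0,\dots,T-1\}$ of bad times. There are at most $e^{\omega(\beta)T}8^{-\beta T}$ possibilities for $J$. Fix one, and let $\Sigma$ be the corresponding set of values of $s$.

We cover $\Sigma$ by intervals of length $\frac12e^{-2j}$ for $j=0,1,\dots,T$ in turn. One interval suffices for $j=0$. Suppose that $j\ge j_0$ and $j\notin J$. By Lemma~\ref{l:gap}, the part of $\Sigma$ in each interval has diameter at most $\frac1{20}e^{-2j}<\frac12e^{-2(j+1)}$, so no additional intervals are needed at the next step. For any other $j$, cut each interval into $8>e^2$ equal pieces. In the end we have used at most $8^{j_0+\beta T}$ intervals.
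\end{proof}

\section{Stabilizer is diagonal: counting plaques}\label{S:count}

\subsection{Galois conjugates}\label{s:galois}

In this subsection we assume that $[K:\QQ]=2$, and we denote conjugation in $K$ by a bar. Let $\bar\Lambda(M)$ be the kernel of the natural map $\Lambda(M)\otimes_\ZZ\RR\to\RR^2$. It is a real plane and a quotient of $\ker(\hol)\subset H_1(M;\RR)$. We give it the quotient Hodge norm.

Let $\phi$ be a linear map of $\RR^2$ with $\phi\Lambda(M)\subseteq\Lambda(M)$. Then $\phi$ is $K$-linear on $\QQ\Lambda(M)$, and it induces an endomorphism $\bar\phi$ of $\bar\Lambda(M)$. A $K$-basis of $\QQ\Lambda(M)$ determines a basis of $\bar\Lambda(M)$, and in these bases the matrices of $\phi$ and $\bar\phi$ are Galois conjugate.

\begin{lemma}\label{l:norm}
There is $c_0>0$ such that $\|\phi\|\,\|\bar\phi\|\ge c_0$ whenever $N\in Q$, $\phi\ne0$ and $\phi\Lambda(N)\subseteq\Lambda(N)$.
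\end{lemma}

\begin{proof}
Choose a $K$-basis $e_1,e_2\in\Lambda(M_0)$ and a positive integer $d$ with $d\Lambda(M_0)\subseteq\mathcal O_Ke_1+\mathcal O_Ke_2$. If $N$ lies in the plaque of $g$, then $\Lambda(N)=g\Lambda(M_0)$. In the basis $ge_1,ge_2$, the entries of $\phi$ lie in $d^{-1}\mathcal O_K$. A nonzero entry $b$ therefore satisfies $|b\bar b|\ge d^{-2}$. The norms defined by this basis and by the corresponding basis of $\bar\Lambda(N)$ are comparable to the given norms, uniformly on $Q$.
\end{proof}

By (F3), we can fix $\lambda\in(0,1)$ larger than the top Lyapunov exponent of $\mu$ on $\ker(\hol)$. Call $N\in Q$ \emph{$T$-typical} if there is $T'\in[T/4,T/2]$ with the following two properties: $a_{T'}N\in Q$, and parallel transport on $\ker(\hol)$ from $N$ to $a_{T'}N$ has norm at most $e^{\lambda T'}$. This transport is symplectic, so its inverse satisfies the same bound. By the theorems of Birkhoff and Oseledets, almost every $N\in Q$ is $T$-typical for all large $T$.

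\begin{lemma}\label{l:commute}
Fix $C_0\ge1$. Let $t$ be sufficiently large, let $T\ge20t/(1-\lambda)$, and let $N\in Q$ be $T$-typical. Let $\mathscr S$ be the set of $h\in G$ such that
$$h\Lambda(N)=\Lambda(N),\qquad\|h-1\|\le\tfrac12,\qquad|h_{12}|\le e^{-2T},\qquad\|\bar h\|\le C_0e^{2t}.$$
Then $\mathscr S$ has $O(t^3)$ elements. The implied constant does not depend on $N$ or $T$.
\end{lemma}

\begin{proof}
We claim that if $k\in G$ preserves $\Lambda(N)$ and
\begin{equation}\label{e:k}
k-1=\begin{pmatrix}O(e^{-T})&O(e^{-2T})\\O(1)&O(e^{-T})\end{pmatrix},\qquad\|\bar k\|=O(e^{8t}),
\end{equation}
then $k=1$. Let $T'$ be as in the definition of a typical point, and put
$$\phi=a_{T'}(k-1)a_{-T'}.$$
This map sends $\Lambda(a_{T'}N)$ into itself. Since $2T'\le T$, all entries of $\phi$ are $O(e^{-2T'})$. The map $\bar\phi$ is obtained from $\bar k-1$ by conjugating with parallel transport, so $\|\bar\phi\|=O(e^{2\lambda T'+8t})$. Since $T'\ge T/4$,
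$$\|\phi\|\,\|\bar\phi\|=O\big(e^{-(1-\lambda)T/2+8t}\big)=O(e^{-2t}).$$
For large $t$, Lemma~\ref{l:norm} applied at $a_{T'}N\in Q$ gives $\phi=0$. This proves the claim.

Each element of $\mathscr S$ is within $O(e^{-2T})$ of a bounded lower triangular matrix in $G$. Also $\det\bar h=1$, so $\|\bar h^{-1}\|=\|\bar h\|$. Hence the commutator of two elements of $\mathscr S$ satisfies \eqref{e:k}, and the elements of $\mathscr S$ commute.

If $h\in\mathscr S$ is unipotent, then $(h_{11}-1)^2=(h_{22}-1)^2=-h_{12}h_{21}$. So $h$ itself satisfies \eqref{e:k}, and $h=1$.

Suppose now that $\mathscr S$ contains some $h_0\ne1$. By what we have just shown, $h_0$ has two distinct eigenvalues, and $\mathscr S\subset K[h_0]$. Each $h\in\mathscr S$ is determined by its eigenvalue on a fixed eigenline of $h_0$. This eigenvalue is a unit in a fixed number field of degree at most $4$. Its conjugates are eigenvalues of $h$ or $\bar h$, so the logarithms of their absolute values are $O(t)$.

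The logarithmic embeddings of these units therefore lie in a ball of radius $O(t)$ in a space of dimension at most $3$. A ball of radius $1$ contains the embeddings of only boundedly many units, because there are finitely many algebraic integers of degree at most $4$ whose conjugates obey a given bound. The lemma follows.
\end{proof}

\subsection{Long orbits meet few plaques}

Fix a compact set $C\subset\cM$ with $\mu(C)>1-\frac14\mu(Q)$. Choose $\rho>0$ such that for every $N\in C$ the map $w\mapsto wN$ is defined on the ball $\{|w|\le\rho\}$ of $X\oplus Y$, and embeds this ball in a period chart.

\begin{proposition}\label{P:few}
Let $\varepsilon>0$. For all large $t$ there is a set $Q_t\subseteq Q$ with $\mu(Q_t)\ge\frac34\mu(Q)$ such that, for every $M\in\cM^X\cap a_tC$, the set
$$Q_t\cap\{\,xM\mid x\in X,\ |x|\le\rho e^t\,\}$$
meets at most $e^{\varepsilon t}$ plaques.
\end{proposition}

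\begin{proof}
If the leaves are closed, take $Q_t=Q$; a leaf meets at most one plaque. So we may assume that $[K:\QQ]=2$.

Put $L=21/(1-\lambda)$ and $T=\lfloor Lt\rfloor$. Choose $\beta$ with $L\omega(\beta)<\varepsilon/2$, and then choose $\Omega$ with $4(1-\mu(\Omega))/\beta<\frac18\mu(Q)$. Let $Q_t$ be the set of $T$-typical points that lie on $(\beta,T)$-regular strands. By Lemma~\ref{l:cover}, $\mu(Q_t)\ge\frac34\mu(Q)$ for large $t$.

Fix $M\in\cM^X\cap a_tC$, and let $R$ be the set displayed in the statement. By Lemma~\ref{l:cover}, the values of $s$ on $R$ are covered by $8^{j_0}e^{\varepsilon t/2}$ intervals of length $\frac12e^{-2T}$. It suffices to show that the points of $R$ over one of these intervals lie in $O(t^3)$ plaques.

Fix one such point $N$, with $G$-coordinate $g$. Let $N'$ be another, with $G$-coordinate $g'$, and put $h=g'g^{-1}$. The plaque of $N'$ is determined by $h$. By (a) and (b) of Section~\ref{s:box},
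$$\|h-1\|\le\tfrac12\qquad\text{and}\qquad|h_{12}|\le e^{-2T}.$$

The box identifies $H_1(N;\ZZ)$ with $H_1(N';\ZZ)$, and this identification multiplies periods by $h$. Parallel transport from $N'$ back to $N$ along the $X$-orbit does not change periods. The composition is an automorphism $\Phi$ of $H_1(N;\ZZ)$ with $\hol\circ\,\Phi=h\circ\hol$. Therefore $h\Lambda(N)=\Lambda(N)$, and $\bar h$ is induced by $\Phi$.

It remains to bound $\Phi$. The path from $N'$ to $N$ in the $X$-orbit is the image under $a_t$ of a path in the $\rho$-ball about $a_{-t}M\in C$. So parallel transport along it is a composition of three maps: transport along a geodesic segment of length $t$, transport along a short path in a fixed compact set, and transport along a second geodesic segment of length $t$. By (F3),
$$\|\bar h\|\le\|\Phi\|\le C_0e^{2t},$$
where $C_0$ depends only on $Q$, $C$ and $\rho$. Thus $h$ belongs to the set $\mathscr S$ of Lemma~\ref{l:commute}, which has $O(t^3)$ elements.
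\end{proof}

\section{Vertical invariance: entropy}\label{S:entropy}

\subsection{Leafwise measures}

Let $\hat\mu$ be the distribution of the pair $p=(M,\mu_M)$ in the product of $\cM^Y$ with the space of probability measures on $\cM$. The group $A$ acts on both coordinates and preserves $\hat\mu$. Let $Y$ act on the first coordinate only.

Let $\sigma_M$ be the leafwise measure of $\hat\mu$ along $Y$ at $(M,\mu_M)$; see \cite[\S6]{EL}. Equivalently, it is the leafwise measure of $\mu_M$ at $M$. It is a Radon measure on $Y\cong\RR^n$, defined up to a scalar. By \eqref{e:equiv}, $\sigma_{a_{-t}M}$ is the image of $\sigma_M$ under multiplication by $e^t$. Write $Y_r$ for the ball of radius $r$ about the origin of $Y$.

The next lemma is a form of the entropy inequality of \cite[Theorem 9.7]{MT}. We include a proof because our space is not homogeneous.

\begin{lemma}\label{l:entropy}
Either $\mu_M$ is $Y$-invariant for almost every $M$, or there is $\delta<n$ such that almost everywhere
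$$\limsup_{r\to0}\frac{\log\sigma_M(Y_r)}{\log r}<\delta.$$
\end{lemma}

\begin{proof}
Consider pairs $(p,\theta)$ with $\theta\in Y/\ZZ^n$, distributed according to the product of $\hat\mu$ and Haar measure. Let $D_j(\theta)\subset Y$ be the translate by $-\theta$ of the dyadic cube of side $2^{-j}$ that contains $\theta$. The sets
$$\{\,(yp,\theta+y)\mid y\in D_j(\theta)\,\}$$
are the atoms of a measurable partition $\mathcal D_j$. The conditional measure on the atom through $(p,\theta)$ is the normalized restriction of $\sigma_M$ to $D_j(\theta)$. Put
$$I_j(p,\theta)=-\log\frac{\sigma_M(D_{j+1}(\theta))}{\sigma_M(D_j(\theta))}.$$
The map $F(p,\theta)=(a_{-\log2}\,p,2\theta)$ preserves the measure, and $I_j=I_0\circ F^j$. The integral of $I_0$ is the conditional entropy $H(\mathcal D_1\mid\mathcal D_0)$. It is at most $n\log2$, with equality only if, in almost every atom of $\mathcal D_0$, the $2^n$ subcubes have equal mass.

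If equality holds, then $I_j=n\log2$ almost everywhere for all $j$. The conditional measures on the atoms of $\mathcal D_0$ are then Lebesgue. So $\hat\mu$ is $Y$-invariant, and the same is true of almost every $\mu_M$.

Otherwise, by Birkhoff's theorem, $-\frac1j\log\sigma_M(D_j(\theta))$ converges to a limit less than $n\log2$ on a set of positive measure. The cube $D_j(\theta)$ lies in the ball of radius $\sqrt n\,2^{-j}$. Hence the $\limsup$ in the statement is less than $n$ on a set of positive measure. This $\limsup$ is an $A$-invariant function of $M$, so it is constant almost everywhere.
\end{proof}

\subsection{Proof of Proposition~\ref{P:core}}

Suppose that the second alternative of Lemma~\ref{l:entropy} holds. We will reach a contradiction.

Each component $\nu=\mu_M$ is $X$-invariant. So the conditional measure of $\nu|_Q$ on the plaque of $g$ is the product of normalized Lebesgue measure on $Q_X$ and a probability measure $\pi_{\nu,g}$ on $Q_Y$. We choose $\pi_{\nu,g}$ to be jointly measurable in $(\nu,g)$. For almost every $M\in Q$, with coordinates $(g,x,y)$, the measure $\sigma_M$ agrees near the origin with a multiple of the translate of $\pi_{\mu_M,g}$ by $-y$.

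Apply Proposition~\ref{P:few} with $\varepsilon=(n-\delta)/2$. Let $E_t$ be the set of generic points $M\in Q_t$ such that
\begin{equation}\label{e:heavy}
\pi_{\mu_M,g}\big(y+Y_{e^{-t}}\big)\ge e^{-\delta t}.
\end{equation}
For large $t$ we have $\mu(E_t)\ge\frac12\mu(Q)$.

Let $X_t$ be the ball of radius $\frac14\rho e^t$ about the origin of $X$, and let $f(M)$ be the proportion of $x\in X_t$ for which $xM\in E_t$. Since $\mu$ is $X$-invariant, $\int f\,d\mu=\mu(E_t)$. Hence $f\ge\frac14\mu(Q)$ on a set of measure at least $\frac14\mu(Q)$. By the choice of $C$, this set contains a generic point $M\in a_tC$. Put $N=a_{-t}M\in C$ and
$$R=E_t\cap\{\,xM\mid x\in X_t\,\}.$$
We estimate the size of $R$ in three ways.

First, the map $x\mapsto xM$ is injective on the ball of radius $\rho e^t$, and each strand has volume $|Q_X|$. So $R$ meets at least $c_1e^{nt}$ strands, where $c_1>0$ does not depend on $t$.

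Second, $R$ meets at most $e^{\varepsilon t}$ plaques, by Proposition~\ref{P:few}.

Third, all points of $R$ have the same component $\mu_M$. So in any one plaque they all satisfy \eqref{e:heavy} for the same probability measure. Their $y$-coordinates can therefore be covered by $O(e^{\delta t})$ balls of radius $\frac18\rho e^{-t}$.

Since $\delta+\varepsilon<n$, it follows that for large $t$ the set $R$ meets two distinct strands of one plaque whose $y$-coordinates differ by a vector $y_0$ with
$$0<|y_0|\le\tfrac14\rho e^{-t}.$$
Let $x_1M\in R$ be a point on the first strand. Then $y_0(x_1M)$ lies on the second strand, so it equals $x_2M$ for some $x_2\in X$ with $|x_2|\le\frac14\rho e^t+\operatorname{diam}Q_X$. Applying $a_{-t}$ gives
$$(e^{-t}x_1+e^ty_0)N=(e^{-t}x_2)N.$$
The two vectors are distinct, since only the first has a vertical component, and both have length at most $\rho$. This contradicts the choice of $\rho$.

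Thus the first alternative of Lemma~\ref{l:entropy} holds, and Proposition~\ref{P:core} is proved. \qed

\section{Classification}\label{S:class}

If a vector field $W$ satisfies $\int W\varphi\,d\mu=0$ for all compactly supported smooth $\varphi$, then $\mu$ is invariant under the local flow of $W$ in every flow box. An $a_\tau$-invariant probability measure is carried by $\cM^X\cap\cM^Y$. For such a measure, therefore, local invariance under $X$ or $Y$ is the same as invariance under the corresponding action of (F1).

\begin{proof}[Proof of Theorem~\ref{T:rel}]
We may assume that $\tau>0$. The measure $\frac1\tau\int_0^\tau(a_t)_*\mu\,dt$ is $AX$-invariant. By Proposition~\ref{P:core}, $\mu_{a_tM}=(a_t)_*\mu_M$ is $Y$-invariant for almost every $t$ and $\mu$-almost every $M$. Since $A$ normalizes $Y$, almost every $\mu_M$ is invariant under both $X$ and $Y$, and so is Rel invariant. Hence $\mu$ is Rel invariant as well.

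If the leaves are dense, Lemma~\ref{l:fibers} gives $\mu_M=m$ almost everywhere. Thus $\mu=m$, and $m$ is $X$-ergodic. If the leaves are closed, Lemma~\ref{l:fibers} shows that $\mu$ is the lift of its image on $G/\Gamma$. Conversely, the Rel invariant lift of an $a_\tau$-invariant measure is invariant under $a_\tau$ and $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The elements of the Lie algebra of $G\ltimes\RR^2$ whose vector fields preserve $\mu$ form a linear subspace. This subspace is normalized by $A$ and properly contains the Lie algebra of $A$. The weights of $A$ on the Lie algebra are $0,\pm1,\pm2$, each with multiplicity one. So $\mu$ is invariant under one of the groups $U$, $\{v_c\}$, $X$ and $Y$. Rotation by $\pi/2$ normalizes $A$, exchanges the first two groups and exchanges the last two. It also preserves each of the conclusions (i)--(iii). We may therefore assume that $\mu$ is invariant under $U$ or $X$.

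If $\mu$ is $U$-invariant, then it is $G$-invariant and affine by \cite{EM}; for $\cL_D$ see also \cite{CW,BSW}. By McMullen's classification \cite{Mc2}, we are in case (i) or (ii). If $\mu$ is $X$-invariant, then Theorem~\ref{T:rel} puts us in case (i) when $D$ is not a square, and in case (iii) when it is.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
(a) The measures $b_*\mu$ are all $X$-ergodic, so any two of them are equal or singular. Suppose that $b_*\mu=\mu$ for some $b\ne1$.

If $b\notin U$, write $b=u^{-1}a_\tau u$ with $u\in U$ and $\tau\ne0$. Then $u_*\mu$ is invariant under $X$ and $a_\tau$. Theorem~\ref{T:rel} gives $u_*\mu=m$, and so $\mu=m$.

If $b\in U$, we may assume that $b=u_s$ with $s>0$. The measure $\frac1s\int_0^s(u_r)_*\mu\,dr$ is $UX$-invariant, so it equals $m$ by (F2). Since $m$ is $X$-ergodic, $(u_r)_*\mu=m$ for almost every $r$. Again $\mu=m$.

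(b) Let $\nu$ be a limit. It is $A$-invariant and has mass at most $1$. At time $t$ we are averaging over the translates of $a_tM$ by the ball $e^tI$. By the divergence theorem, the average over this ball of the derivative of a compactly supported smooth function in a direction of $X$ is $O(e^{-t})$. Thus $\nu$ is $X$-invariant. If $\nu\ne0$, then Theorem~\ref{T:rel} shows that $\nu$ is a multiple of $m$.
\end{proof}

\end{document}
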